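\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cc}{\mathrm{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Weighted Cauchy convolutional codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct noncatastrophic Maximum Distance Profile (MDP) convolutional codes for all parameters $(n,k,\delta)$ and in every characteristic. The codes are built from Cauchy matrices whose entries carry piecewise linear weights. They are defined over an extension of degree $s$ of a field of polynomial size. Writing $L$ for the length of the distance profile, we obtain $s=O(\delta^2)$ at every fixed rate and $s=O(\delta^2\log^4(L+1))$ uniformly in the rate. The best previous general bound in small characteristic, that of weighted Reed-Solomon convolutional codes, is $O(L\delta^2)$, which is cubic in $\delta$ for fixed $n$. A variant of the construction gives $s=O(\delta L^6\log(L+1))$, which is almost linear in $\delta$ whenever $L=\delta^{o(1)}$.
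\end{abstract}

\maketitle

\section{Introduction}

Reed-Solomon codes show that an optimal block code needs only about as many field elements as it has coordinates. Optimal convolutional codes are much harder to write down. For sequential decoding, the relevant notion of optimality is the Maximum Distance Profile (MDP) property of \cite{HRS,GRS}. It asks that the column distances of an $(n,k,\delta)$ code be as large as possible up to time
$$L=\left\lfloor\frac{\delta}{k}\right\rfloor+\left\lfloor\frac{\delta}{n-k}\right\rfloor .$$
By duality it is enough to discuss the case $k\le n/2$. Counting arguments, as in \cite{HST,Lieb}, show that MDP codes exist over fields $\F$ with $\log|\F|=O(\delta\log(n/k))$ when $L\geq 1$, but they give no efficient way to certify one. Fields of size linear in $n$ do not suffice in general \cite{Chen2,SQF}.

Three explicit constructions apply to arbitrary $L$. Two of them use superregular Toeplitz matrices. The one of \cite{GRS}, extended in \cite{NS}, has $\log|\F|=O(L^2n^2)$ and needs a very large characteristic. The one of \cite{ANP} works in any characteristic, over a field of doubly exponential size. The third is due to Alfarano, Napp, Neri and Requena \cite[Theorem 3.5 and Proposition 5.1]{WRS}. Their weighted Reed-Solomon (WRS) convolutional codes are MDP over $\F_{q^s}$ for any prime power $q>n$, with $s=O(L\delta^2)$. Later constructions \cite{Chen1,Luo,Chen2,DLSS,SQF} treat the case $L=1$, where the extension degree has been brought down to $\lceil\delta/2\rceil$. For general $L$, the bounds of \cite{GRS} and \cite{WRS} are still the best ones in the recent comparison \cite[Table I]{SQF}.

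\bigskip

In this work we lower the extension degree for general $L$. Let $\lambda=\lceil\log_2(L+1)\rceil$. In any fixed characteristic we construct, in deterministic polynomial time, noncatastrophic MDP codes over $\F_{q^s}$ with $q=O(nL\lambda^3)$ and
\begin{equation}\label{eq:main}
s=O\Big(\min\Big\{\frac nk\,\delta^2,\ \ \delta^2\lambda^4,\ \ \delta L^6\lambda\Big\}\Big).
\end{equation}
For fixed $n$, this replaces the cubic extension degree of \cite{WRS} by a quadratic one.

The overall strategy is that of \cite{WRS}. One multiplies the entries of a structured matrix by powers of a variable, shows that an extreme coefficient of each relevant minor is nonzero, and substitutes an element of large degree. The weights in \cite{WRS} change slope at every time step, and the isolating weights used by Padr\'o \cite{Padro} for lattice path matroids also lead to a cubic degree. Our weights change slope only when the distance from the diagonal doubles. Many terms of a minor then have the same degree, but we show that the top ones add up to a product of Cauchy determinants. Cauchy matrices with monomial weights on dyadic scales also appear in the tree codes of Wang \cite{Wang}. Those matrices are not Toeplitz, and the goal there is a constant relative distance.

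\bigskip

Section \ref{sec:prelim} fixes the notation and reduces the problem to one about truncated matrices. Section \ref{sec:construction} describes the construction, and Section \ref{sec:minors} computes the leading terms of its minors. In Section \ref{sec:size} we derive the second and third bounds in \eqref{eq:main} and compare the results with the literature. Section \ref{sec:conclusions} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $\F$ be a finite field and $0<k<n$. An $(n,k,\delta)$ \textbf{convolutional code} $\C$ is the row module of a rank $k$ matrix $G(z)\in\F[z]^{k\times n}$ whose $k\times k$ minors have maximum degree $\delta$. The matrix is \textbf{basic}, and the code is \textbf{noncatastrophic}, if $G(z_0)$ has rank $k$ for every $z_0\in\overline{\F}$. The \textbf{$j$-th column distance} is the least Hamming weight of $(v_0,\dots,v_j)$ over all $\sum_t v_tz^t\in\C$ with $v_0\ne0$. The code is \textbf{MDP} if this distance equals $(n-k)(j+1)+1$ for all $j\le L$.

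We use the following standard facts; see \cite{Forney}. Every submodule of $\F[z]^n$ has a \textbf{reduced} basis $b_1,\dots,b_\rho$, that is, a basis whose leading coefficient vectors are linearly independent. It can be computed in polynomial time. For such a basis,
\begin{equation}\label{eq:predictable}
\deg\sum_iu_ib_i=\max_i\,(\deg u_i+\deg b_i)\qquad\text{for all }u_i\in\F[z],
\end{equation}
and $\sum_i\deg b_i$ is the largest degree of a $\rho\times\rho$ minor. After clearing denominators, the same holds for finitely generated submodules of $\F(z)^n$, where $\deg(f/g)=\deg f-\deg g$.

Put $\ell=L+1$. For a matrix $G(z)=\sum_tG_tz^t$ with $n$ columns, the \textbf{truncated sliding matrix} is
$$G^\cc=\begin{pmatrix}G_0&G_1&\cdots&G_L\\&G_0&\cdots&G_{L-1}\\&&\ddots&\vdots\\&&&G_0\end{pmatrix}.$$
Note that $(GG')^\cc=G^\cc G'^{\cc}$. All indices start from $0$, and the \textbf{time} of a row or column is the index of its block. For a set $S$ of columns, $S_t$ and $S_{<t}$ denote its elements of time $t$ and of time less than $t$.

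\begin{definition}
A set $S$ of columns is \textbf{admissible} if $|S_{<t}|\le kt$ for $t=1,\dots,\ell$. It is \textbf{full} if, in addition, $|S|=k\ell$. A matrix $G(z)\in\F[z]^{k\times n}$ has the \textbf{MDP property} if every full set of columns of $G^\cc$ is linearly independent.
\end{definition}

Every admissible set $S$ lies in a full one. Indeed, if $|S|<k\ell$, add a column at the last time $\tau$ with $|S_\tau|<n$. This preserves admissibility, because $|S_{<t}|=|S|-n(\ell-t)<kt$ for $t>\tau$.

\begin{theorem}[{\cite[Corollary 2.3 and Theorem 2.4]{GRS}}]\label{thm:criterion}
An $(n,k,\delta)$ code with a basic and reduced generator matrix $G(z)$ is MDP if and only if $G(z)$ has the MDP property.
\end{theorem}

The MDP property depends only on $G(z)$ modulo $z^\ell$. The next lemma lets us ignore the degree of the matrices that we construct. It is a version of the realization step in \cite{GRS,HRS,NS}, and we prove it to make clear that no further field extension is needed.

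\begin{lemma}\label{lem:realization}
From a $k\times n$ or an $(n-k)\times n$ matrix over $\F[z]$ with the MDP property, one can compute in polynomial time a noncatastrophic $(n,k,\delta)$ MDP code over $\F$.
\end{lemma}

\begin{proof}
Let $R=\F[z]/(z^\ell)$, and let $C\subseteq R^n\cong\F^{n\ell}$ be the row module of the given matrix. The constant term of the matrix has full rank, so $C$ is a free direct summand of $R^n$. The MDP property says that all full sets are information sets of $C$.

The dual module $C^\perp$ is a free direct summand of complementary rank. It is also the orthogonal complement of $C$ for the $\F$-bilinear form that takes the coefficient of $z^L$ in $v\cdot v'$. Its information sets are therefore obtained from those of $C$ by taking complements and reversing time. This operation exchanges the full sets for $k$ and for $n-k$. So we may assume that $C$ has rank $k$.

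Let $\mathcal M\subseteq\F[z]^n$ be the preimage of $C$, with reduced basis $b_1,\dots,b_n$. The determinant of this basis is a nonzero scalar multiple of $z^{(n-k)\ell}$. Put
$$\mu=\lfloor\delta/k\rfloor,\qquad\nu=\lfloor\delta/(n-k)\rfloor,\qquad e=\delta-k\mu,\qquad r=k\ell-n\nu .$$
From $(n-k)\nu\le\delta<(n-k)(\nu+1)$ we get $k-e\le r<n-e$.

The $n\nu$ columns of time greater than $\mu$, together with $r$ columns of time $\mu$, form a full set. Hence $\mathcal M$ has no nonzero element of degree less than $\mu$, and its elements of degree at most $\mu$ form a space of dimension $r$. By \eqref{eq:predictable}, exactly $r$ of the $b_i$ have degree $\mu$. The others have degree exactly $\mu+1$, because $r\mu+(n-r)(\mu+1)=(n-k)\ell$.

The columns of time greater than $\mu$, together with $k-e$ columns of time $0$, form an admissible set. So we can select $k-e$ basis vectors of degree $\mu$ with independent constant terms. Select $e$ further basis vectors so that all $k$ constant terms are independent. If one of these further vectors $b$ has degree $\mu$, take an unselected basis vector $b'$ of degree $\mu+1$, which exists since $n-r>e$. One of $b'$ and $b'+b$ can replace $b$ in the selection with the constant terms staying independent. Changing $b'$ to $b'+b$ keeps the basis reduced.

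We end with $k$ members of a reduced basis of $\mathcal M$ whose degrees add up to $\delta$. They form a reduced matrix of rank $k$ at $z=0$. It also has rank $k$ at every $z_0\neq0$, where the whole basis is independent. Modulo $z^\ell$ its rows generate a submodule of $C$ of dimension $k\ell$, which must be $C$. Theorem \ref{thm:criterion} completes the proof.
\end{proof}

If $L=0$, a Reed-Solomon generator matrix has the MDP property. From now on we therefore assume that the code parameters satisfy $L\ge1$ and $k\le n/2$. Then $\delta<k\ell\le3\delta$.

\section{New Construction}\label{sec:construction}

In this section we give the coefficients of our matrices by a closed formula. Let $1\le b\le M$ be integers, let $q>M+1$ be a prime power, and let $\omega$ be a primitive element of $\F_q$. For $b\le d\le M$, set
\begin{equation}\label{eq:weights}
w(d)=\sum_{h\ge0}\max\{0,\ 2d+1-2^{h+1}b\},\qquad c_d(x)=\frac{x^{w(d)}}{1-\omega^d}\in\F_q[x].
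\end{equation}
Set $c_d(x)=0$ for $d\le0$. The values $0<d<b$ will never occur.

\begin{definition}\label{def:WC}
Let $1\le k\le n$ and $q>3n\ell$, and take $b=n$ and $M=3n\ell-1$. The \textbf{weighted Cauchy matrix} $H_{k,n}(x;z)=\sum_{t=0}^LH_t(x)z^t$ is defined by
$$H_t(x)=\big(c_{3nt+2n+j-a}(x)\big)_{0\le a<k,\ 0\le j<n}.$$
Its truncated sliding matrix is denoted by $H^\cc(x)$.
\end{definition}

The main result of this section is the following. Its proof is given in Section \ref{sec:minors}.

\begin{theorem}\label{thm:WC}
Let $q>3n\ell$, and let $\gamma$ have degree $s\ge12kn\ell^2$ over $\F_q$. Then $H_{k,n}(\gamma;z)$ has the MDP property. Consequently, it yields noncatastrophic MDP codes over $\F_{q^s}$ with parameters $(n,k,\delta)$ and $(n,n-k,\delta)$.
\end{theorem}

We call these \textbf{weighted Cauchy convolutional codes}. Since $k\ell\le3\delta$, any $s\ge108(n/k)\delta^2$ is enough. A small example shows why the minors do not vanish.

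\begin{example}
For $b=1$, the weights $w(1),\dots,w(6)$ are $1,4,8,13,19,25$. The six terms of
$$\det\big(c_{j-i}(x)\big)_{i\in\{0,1,2\},\ j\in\{3,5,6\}}=\det\begin{pmatrix}c_3&c_5&c_6\\c_2&c_4&c_5\\c_1&c_3&c_4\end{pmatrix}$$
have degrees $34,35,36,37,39,39$. No single term dominates. However, the two top terms add up to $c_1(c_5^2-c_4c_6)$, and the second factor is $x^{38}$ times the determinant of a scaled $2\times2$ Cauchy matrix. So the determinant has degree exactly $39$.
\end{example}

\section{The leading terms of the minors of $H^\cc(x)$}\label{sec:minors}

We regard the terms of a minor as matchings between row and column positions. The convexity of $w$ makes the matching without crossings optimal, and the spacing of the breakpoints of $w$ lets us list all the other optimal matchings.

The \textbf{class} of an integer $d\ge b$ is the $h\geq 0$ with $2^hb\le d<2^{h+1}b$.

\begin{lemma}\label{lem:weights}
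On the integers $b\le d\le M$, the function $w$ has the following properties.
\begin{enumerate}
\item It is strictly increasing, it is affine on each class, and $w(d)\le2d\log_2(2d/b)$.
\item Let $d_1+d_4=d_2+d_3$, with $d_2$ and $d_3$ strictly between $d_1$ and $d_4$. Then $w(d_1)+w(d_4)\ge w(d_2)+w(d_3)$, with equality only if $d_1$ and $d_4$ have the same class.
\item There is a constant $\eta$ such that $0\le\eta d-w(d)<4M$ for all $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $d$, the $h$-th summand in \eqref{eq:weights} is nonzero exactly when $d\ge2^hb$, and it is at most $2d$. This gives (1). As a function of a real variable, $w$ is convex and piecewise linear with breakpoints $2^hb-\frac12$. Equality in (2) forces it to be affine between $d_1$ and $d_4$, which gives (2). Finally, let $h_0$ be the class of $M$. Then
$$2(h_0+1)d-w(d)=\sum_{h=0}^{h_0}\min\{2d,\ 2^{h+1}b-1\}<2^{h_0+2}b\le4M.\qedhere$$
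\end{proof}

Let $I=\{i_1<\dots<i_r\}$ and $J=\{j_1<\dots<j_r\}$ be subsets of $\{0,\dots,M\}$ such that no difference $j-i$, with $i\in I$ and $j\in J$, lies strictly between $0$ and $b$. A \textbf{matching} is a bijection $\pi\colon I\to J$ with $\pi(i)>i$ for all $i$. Its \textbf{arcs} are the intervals $[i,\pi(i))$, and its \textbf{weight} is $\sum_iw(\pi(i)-i)$. The class of an arc is the class of its length.

\begin{theorem}\label{thm:leading}
Suppose that $i_u<j_u$ for all $u$. Then $\det(c_{j-i}(x))_{i\in I,j\in J}$ is nonzero, and its degree is the maximum weight of a matching. Moreover, it is a power of $x$ times a polynomial of degree less than $4Mr$.
\end{theorem}

\begin{proof}
The nonzero terms in the Leibniz formula correspond to the matchings, and by hypothesis there is at least one. All matchings have the same total length, so the last claim follows from Lemma \ref{lem:weights}(3). Call a matching \emph{optimal} if it has maximum weight. We must show that the optimal terms do not cancel.

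\smallskip
\noindent\textbf{Step I: uncrossing.} Two arcs $[i,j)$ and $[i',j')$ \emph{cross} if $i<i'<j<j'$. To \emph{uncross} them is to replace them by $[i,j')\supset[i',j)$. By Lemma \ref{lem:weights}(2) this does not decrease the weight, and it preserves the weight only if the two new arcs have the same class. It strictly increases the sum of the squared lengths, so repeated uncrossing ends in a matching without crossings.

There is only one such matching. Indeed, it must join $j_1$ to the largest element of $I$ below $j_1$, and we can delete this arc and use induction. Call this matching $\pi_0$. It is optimal, and any two of its arcs are nested or disjoint.

\smallskip
\noindent\textbf{Step II: chains.} An arc of class $h$ has length less than $2\cdot2^hb$, so it cannot contain two disjoint arcs of class $h$. The arcs of $\pi_0$ of class $h$ therefore split into \emph{chains}, each totally ordered by inclusion, whose outermost arcs are pairwise disjoint.

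Let $I_\Gamma$ and $J_\Gamma$ be the sets of left and right endpoints of a chain $\Gamma$ of class $h$. For $i\in I_\Gamma$ and $j\in J_\Gamma$, the interval $[i,j)$ contains the innermost arc of $\Gamma$ and lies in the outermost one. Hence it has class $h$. Call a matching \emph{adapted} if it maps $I_\Gamma$ onto $J_\Gamma$ for every chain $\Gamma$. Since $w$ is affine on each class, every adapted matching has the same weight as $\pi_0$.

\smallskip
\noindent\textbf{Step III: optimal matchings are adapted.} An optimal matching is carried to $\pi_0$ by uncrossings that all preserve the weight. So it suffices to show that if such an uncrossing carries $\pi$ to an adapted matching $\pi'$, then $\pi$ is adapted. The new arcs $[i,j')\supset[i',j)$ have the same class $h$. Since $\pi'$ is adapted, each of them joins endpoints of one chain of class $h$. The outermost arcs of these two chains intersect, so the chains coincide. Thus $i,i'\in I_\Gamma$ and $j,j'\in J_\Gamma$ for a single $\Gamma$, and $\pi$ is adapted.

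\smallskip
It follows that the coefficients of the optimal terms add up to
$$\pm\prod_\Gamma\det\left(\frac{\omega^i}{\omega^i-\omega^j}\right)_{i\in I_\Gamma,\ j\in J_\Gamma}.$$
We have $\max I_\Gamma<\min J_\Gamma$, and $\omega$ has order greater than $M$. Up to nonzero row factors, each matrix in the product is thus a Cauchy matrix with distinct nodes, and so it is nonsingular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WC}]
In $H^\cc(x)$, give row $a$ of time $t$ the position $3nt+a$, and give column $j$ of time $\tau$ the position $3n\tau+2n+j$. The column position minus the row position is greater than $n$ if $\tau\ge t$, and negative otherwise. In both cases the entry is $c_d(x)$, where $d$ is this difference.

In a full set, the time of the $u$-th column is at least the time of the $u$-th row. So Theorem \ref{thm:leading} applies with $r=k\ell$. The corresponding minor is a power of $x$ times a nonzero polynomial of degree less than $12kn\ell^2$, and hence it does not vanish at $\gamma$. The codes are then given by Lemma \ref{lem:realization}.
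\end{proof}

Recall that a triangular Toeplitz matrix is \textbf{superregular} if every square submatrix with no zero on its diagonal is nonsingular. Taking $b=1$, with rows $0,\dots,M-1$ and columns $1,\dots,M$, gives such matrices in every characteristic.

\begin{corollary}
Let $b=1$ and $q>M+1$, and let $\gamma$ have degree at least $4M^2$ over $\F_q$. Then the upper triangular Toeplitz matrix with first row $(c_1(\gamma),\dots,c_M(\gamma))$ is superregular.
\end{corollary}

In the next section we need a version of Theorem \ref{thm:WC} in which sets of columns are replaced by subspaces.

\begin{proposition}\label{prop:subspace}
Let $H^\cc(x)$ be as in Definition \ref{def:WC}, and let $K\supseteq\F_q$ be a field. Let $\mathcal A\subseteq K^{n\ell}$ be a subspace of dimension $k\ell$ such that, for every $t$, its vectors supported at times less than $t$ form a space of dimension at most $kt$. If the columns of $A$ are a basis of $\mathcal A$, then $\det(H^\cc(x)A)$ is a nonzero polynomial of degree less than $6kn\ell^2\log_2(6\ell)$.
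\end{proposition}

\begin{proof}
We may choose the basis so that the last nonzero entries of its vectors are at distinct positions $j_1<\dots<j_{k\ell}$. By hypothesis, these positions form a full set $J_0$. The minor of $A$ on the rows $J_0$ is nonzero. The minor on rows $J=\{j'_1<\dots<j'_{k\ell}\}$ is zero unless $j'_u\le j_u$ for all $u$.

Suppose that these inequalities hold and $J\ne J_0$. Moving each $j'_u$ to $j_u$ turns any matching from the row positions onto $J$ into a matching onto $J_0$ of strictly larger weight. By Theorem \ref{thm:leading}, the term of $J_0$ is therefore the unique term of highest degree in the Cauchy--Binet expansion of $\det(H^\cc(x)A)$. The bound on the degree follows from Lemma \ref{lem:weights}(1).
\end{proof}

\section{Field size for general parameters}\label{sec:size}

The degree in Theorem \ref{thm:WC} is proportional to $kn$. We now reduce it by applying a smaller weighted Cauchy matrix to the rows of an auxiliary matrix. Recall that $\ell=L+1$ and $\lambda=\lceil\log_2\ell\rceil$.

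\begin{theorem}\label{thm:main}
Let $k\le n/2$ and $L\ge1$. There are explicit noncatastrophic MDP codes over $\F_{q^s}$ with parameters $(n,k,\delta)$ and $(n,n-k,\delta)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $q>3n\ell$ and $s\ge12kn\ell^2$;
\item[(b)] $q>90n\ell\lambda^3$ and $s\ge360k^2\ell^2\lambda^3\log_2(6\ell)$;
\item[(c)] $q>3n\ell$, $k\ge2\ell^2$, and $s=s'\min\{n,k\ell\}$ for an integer $s'\ge12\ell^6\log_2(6\ell)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $k\le n/2$ and $L\ge1$, let $p$ be a prime, and let $q$ be the least power of $p$ above $90n\ell\lambda^3$. Noncatastrophic MDP codes with parameters $(n,k,\delta)$ and $(n,n-k,\delta)$ over $\F_{q^s}$, with $s$ as in \eqref{eq:main}, can be computed deterministically in time polynomial in $n$, $\delta$ and $p$.
\end{corollary}

\begin{proof}
Use Theorem \ref{thm:main} and $k\ell\le3\delta$. If $k<2\ell^2$, then (b) gives $s=O(k\ell^4\lambda^4)$, which is within the order of the bound in (c). The element $\omega$ is found by exhaustive search, and the extension fields by Shoup's algorithm \cite{Shoup}. All matrices below are given by formulas, and it remains to apply Lemma \ref{lem:realization}.
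\end{proof}

Part (a) is Theorem \ref{thm:WC}. The other two parts rest on the following lemma.

\begin{lemma}\label{lem:lifting}
Let $1\le k'\le\min\{k,n'\}$ and $q>3n'\ell$, and let $K\supseteq\F_q$ be a finite field. Let $P\in K[z]^{(k-k')\times n}$ and $Q\in K[z]^{n'\times n}$. For a full set $S$ and $0\le t\le\ell$, put
$$Z_t=\{y\in K^{n\ell}\mid y\text{ is supported on }S,\ \ P^\cc y=0,\ \ Q^\cc y\text{ vanishes at all times}\ge t\}.$$
Suppose that $\dim Z_t\le k't$ for all $S$ and $t$. If $\gamma$ has degree at least $6k'n'\ell^2\log_2(6\ell)$ over $K$, then
$$G(z)=\begin{pmatrix}P(z)\\H_{k',n'}(\gamma;z)\,Q(z)\end{pmatrix}$$
has the MDP property.
\end{lemma}

\begin{proof}
Fix $S$. The space $Z_\ell$ is defined by $(k-k')\ell$ equations in $k\ell$ unknowns, so its dimension is exactly $k'\ell$. Since $Z_0=0$, the map $Q^\cc$ is injective on $Z_\ell$. The space $\mathcal A=Q^\cc Z_\ell$ thus satisfies the hypothesis of Proposition \ref{prop:subspace} for $(k',n')$. It follows that $H^\cc(\gamma)Q^\cc$ is injective on $Z_\ell\otimes_KK(\gamma)$. This space is the kernel over $K(\gamma)$ of the columns of $P^\cc$ in $S$. Hence the columns of $G^\cc$ in $S$ are independent.
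\end{proof}

\subsection{Field size for arbitrary rates}

Here $k'=k$, so that $P$ is empty, and $Q$ consists of Cauchy matrices cut off at windows of various lengths. Put
$$\kappa=6\lambda k,\qquad B=\kappa+n,\qquad\Theta=\{i2^h\mid1\le i\le5\lambda,\ 0\le h\le\lambda\}.$$
Let $q>B\ell$. The rows of $Q$ are indexed by the pairs $(\theta,a)$ with $\theta\in\Theta$ and $0\le a<\kappa$. For $0\le t\le L$, the entry of $Q_t$ in row $(\theta,a)$ and column $j$ is
$$\frac1{1-\omega^{Bt+\kappa+j-a}}\quad\text{if }t<\theta,\qquad\text{and}\qquad0\quad\text{otherwise}.$$
The number of rows is $n'=\kappa|\Theta|\le60\lambda^3k$. The next proof uses multiscale clustering, a technique familiar from the work of G\'acs \cite{Gacs}.

\begin{lemma}\label{lem:windows}
Every admissible set of columns of $Q^\cc$ is linearly independent.
\end{lemma}

\begin{proof}
Subsets of admissible sets are admissible. So suppose, for a contradiction, that $Q^\cc y=0$ and that the support $S$ of $y$ is nonempty and admissible.

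We partition $S$ into \emph{clusters} occupying disjoint time intervals, starting with the nonempty sets $S_t$. For a cluster $D$, let $\xi(D)=|D|/\kappa$, and let $g(D)$ be the least element of $\{1,2,4,\dots\}$ with $g(D)\ge\xi(D)$. Take a cluster $D$ of least size. If another cluster lies within time distance $2g(D)-2$ of $D$, merge $D$ with its nearest neighbour and repeat. Otherwise stop.

The \emph{diameter} of a cluster is the difference between its last and first times. We claim that it is always at most $4\xi\max\{0,\log_2\xi\}$. This is clear at the start. If $D$ is merged with $D'$, then $g(D)\ge2$, so $\xi'\ge\xi>g(D)/2\ge1$, where $\xi=\xi(D)$ and $\xi'=\xi(D')$. The gap between the two clusters is less than $4\xi$. The claim follows from
$$4\xi\log_2\xi+4\xi+4\xi'\log_2\xi'=4\xi\log_2(2\xi)+4\xi'\log_2\xi'\le4(\xi+\xi')\log_2(\xi+\xi').$$

Let $D$ be the cluster at which the process stops. Write $\xi=\xi(D)$ and $g=g(D)$, and let $u$ and $v$ be its first and last times. Since $\xi\le\ell$, we have $v-u\le4\lambda\xi\le4\lambda g$. Admissibility gives
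$$6\lambda k\xi=|D|\le k(v+1)\le k(u+1+4\lambda\xi),$$
so $u+1\ge2\xi$. As $g=1$ or $g<2\xi$, we conclude that $g\le u+1\le\ell$.

Let $\theta$ be the multiple of $g$ with $v-u+g\le\theta<v-u+2g$. Then $\theta\in\Theta$. Consider the $\kappa g\ge|D|$ rows of $Q^\cc$ that have an index $(\theta,a)$ and a time $t$ with $u-g+1\le t\le u$. Each window $[t,t+\theta-1]$ contains $[u,v]$ and lies within distance $2g-2$ of it. These rows therefore vanish on $S\setminus D$. On $D$ they form a Cauchy matrix up to row factors, with the distinct nodes $\omega^{Bt+a}$ and $\omega^{B\tau+\kappa+j}$. This matrix has full column rank, so $y$ vanishes on $D$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $S$ be full. Its last $k(\ell-t)$ columns have times at least $t$, and they form an admissible set when shifted back by $t$ time steps. By Lemma \ref{lem:windows} and the block Toeplitz structure, the rows of $Q^\cc$ of time at least $t$ have rank at least $k(\ell-t)$ on $S$. Hence $\dim Z_t\le kt$. The assumption on $q$ gives $q>B\ell$ and $q>3n'\ell$. Now apply Lemma \ref{lem:lifting} with $K=\F_q$, followed by Lemma \ref{lem:realization}.
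\end{proof}

\subsection{Field size for large dimension}

Assume that $k\ge2\ell^2$. We take most rows from a Moore matrix, so that only $\ell^2$ of them need weights. For $L=1$, Moore matrices and Frobenius arguments were used in \cite{Chen1,Luo,Chen2,SQF}. Our degree count for the span of the conjugates of a solution is inspired by the folded Wronskian argument of \cite{GK} and by Drinfeld's $F$-sheaves \cite{Drinfeld}, but it uses no result from these works.

Let $m=\min\{n,k\ell\}$, so that $m\ge2k\geq k+\ell^2$. Let $K=\F_q(\beta)$ have degree $m$ over $\F_q$, let $\sigma$ be the map $a\mapsto a^q$, and put $\beta_i=\sigma^i(\beta)$. Fix distinct elements $\alpha_0,\dots,\alpha_{n-1}\in\F_q$, and consider the rows
$$g_i(z)=\left(\frac1{\alpha_j-\beta_i-z}\right)_{0\le j<n}\bmod z^\ell .$$
For $y=(y_{\tau,j})\in K^{n\ell}$, the entry of $g_i^\cc y$ at time $t$ is
$$\Lambda_{t,i}(y)=\sum_{\tau\ge t}\sum_j\frac{y_{\tau,j}}{(\alpha_j-\beta_i)^{\tau-t+1}} .$$
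Letting $\sigma$ act coordinatewise, we have
\begin{equation}\label{eq:frobenius}
\Lambda_{t,i+1}(\sigma y)=\sigma\big(\Lambda_{t,i}(y)\big).
\end{equation}

\begin{lemma}\label{lem:degree}
Let $S$ be admissible, let $1\le u\le\ell$, and let $\ell\le r_0\le\dots\le r_{u-1}\le m$. Let $U$ be a $K$-space of vectors supported on $S_{<u}$, not all of which vanish at time $u-1$. If $\Lambda_{t,i}$ vanishes on $U$ for all $t<u$ and $0\le i<r_t$, then
$$\dim U\le\sum_{t<u}(k+\ell-r_t).$$
\end{lemma}

\begin{proof}
Let $p_\tau\in\F_q[X]$ be the product of $X-\alpha_j$ over the columns $j$ in $S_\tau$, and put $V=\bigoplus_{\tau<u}p_\tau^{-1}K[X]$. Identify $y\in U$ with the vector $f\in V$ of negative degree given by $f_\tau=\sum_jy_{\tau,j}/(\alpha_j-X)$. Let $\sigma$ fix $X$. The functionals $\Lambda_{t,i}$ extend to $V$ by
$$\Lambda_{t,i}(f)=\sum_{t\le\tau<u}\big(\text{coefficient of }\varepsilon^{\tau-t}\text{ in }f_\tau(\beta_i+\varepsilon)\big).$$
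They are zero for $t\ge u$, and they satisfy
\begin{equation}\label{eq:shift}
\Lambda_{t,i}\big((X-\beta_i)f\big)=\Lambda_{t+1,i}(f).
\end{equation}

Let $W_a$ be the $K(X)$-span of $U,\sigma U,\dots,\sigma^aU$. These spaces increase and have dimension between $1$ and $\ell$. So $W_a=W_{a+1}$ for some $a<\ell$, and then $W=W_a$ is stable under $\sigma$. Put
$$N=V\cap W,\qquad E=\{f\in N\mid\Lambda_{t,i}(f)=0\text{ for all }t<u\text{ and }\ell\le i<r_t\}.$$
By \eqref{eq:shift} and the monotonicity of the $r_t$, the set $E$ is a $K[X]$-module. By \eqref{eq:frobenius}, it contains $U,\sigma U,\dots,\sigma^aU$. Thus $E$ and $N$ are both free of rank $\rho=\dim W$.

We claim that the functionals $\Lambda_{t,i}$ with $t<u$ and $0\le i<m$ are linearly independent on $N$. Choose $y\in U$ with an entry of nonzero trace at time $u-1$, which is possible after scaling. The sum $f$ of its $m$ conjugates lies in $N$. Moreover, $p_{u-1}f_{u-1}$ is a nonzero polynomial over $\F_q$ of degree less than $|S_{u-1}|\le m$, so $f_{u-1}(\beta_i)\ne0$ for all $i$. Fix $i$, and put $\tilde f=f\prod_{i'\ne i}(X-\beta_{i'})^u$, where $0\le i'<m$. By \eqref{eq:shift}, the vectors $(X-\beta_i)^e\tilde f$ with $0\le e<u$ are killed by all $\Lambda_{t,i'}$ with $i'\ne i$. Their values under $\Lambda_{t,i}$ are zero for $t+e\ge u$ and nonzero for $t+e=u-1$. This proves the claim, and hence
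$$\dim_KN/E=\sum_{t<u}(r_t-\ell).$$

Take a reduced basis of $E$, with degrees $d_1,\dots,d_\rho$. Since $E$ contains $\rho$ independent vectors of negative degree, \eqref{eq:predictable} shows that all $d_h$ are negative and that $\dim U\le-\sum_hd_h$. Each maximal minor of this basis is a polynomial of degree $\dim_KN/E$ times the corresponding minor of a basis of $N$. The latter minor lies in $(\prod_\tau p_\tau)^{-1}K[X]$, so its degree is at least $-|S_{<u}|\ge-ku$ when it is nonzero. Therefore $\sum_hd_h\ge\sum_{t<u}(r_t-\ell)-ku$, as required.
\end{proof}

\begin{lemma}\label{lem:prefix}
Let $S$ be admissible and $1\le t\le\ell$. Let $Y_r$ be the space of vectors supported on $S_{<t}$ that are killed by $\Lambda_{\tau,i}$ for all $\tau<t$ and $0\le i<r$. Then $\dim Y_{k-\ell^2}\le\ell^2t$.
\end{lemma}

\begin{proof}
We have $\dim Y_0\le kt$. Lemma \ref{lem:degree}, with all $r_\tau=k+\ell$, shows that $Y_{k+\ell}=0$. Put $\Delta_r=\dim Y_r/Y_{r+1}$, so that $\Delta_r\le t$. By \eqref{eq:frobenius}, $\sigma^{-1}$ induces an injective semilinear map $Y_{r+1}/Y_{r+2}\to Y_r/Y_{r+1}$. Hence the $\Delta_r$ do not increase.

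If $\Delta_{k-\ell^2}=t$, then all earlier $\Delta_r$ equal $t$, and $\dim Y_{k-\ell^2}\le kt-(k-\ell^2)t=\ell^2t$. Otherwise $\Delta_r\le t-1$ for all $r\ge k-\ell^2$, and $\dim Y_{k-\ell^2}\le(\ell^2+\ell)(t-1)\le\ell^2t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $P$ have the rows $g_i$ with $0\le i<k-\ell^2$, and let $Q$ have those with $k-\ell^2\le i<k+\ell^2$. Thus $k'=\ell^2$, $n'=2\ell^2$ and $q>3n'\ell$. We check that $\dim Z_t\le\ell^2t$, and we may assume that $Z_t\ne0$. Let $u-1$ be the last time at which some vector of $Z_t$ is nonzero.

If $u\le t$, the bound follows from Lemma \ref{lem:prefix}. If $u>t$, apply Lemma \ref{lem:degree} with $r_\tau=k-\ell^2$ for $\tau<t$ and $r_\tau=k+\ell^2$ for $\tau\ge t$. Since $t\le\ell-1$, we get
$$\dim Z_t\le t(\ell^2+\ell)-(u-t)(\ell^2-\ell)\le\ell^2t .$$
Lemma \ref{lem:lifting} now applies to any $\gamma$ of degree $s'$ over $K$, and Lemma \ref{lem:realization} gives the codes over $K(\gamma)=\F_{q^{ms'}}$.
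\end{proof}

\subsection{Comparison}

Table \ref{tab} lists the guaranteed sizes of $\log|\F|$ for $k\le n/2$ and $L\ge1$. In this range, $\delta$ has the order of $Lk$. In the rows that allow any characteristic, the characteristic is regarded as fixed.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
Construction&$\log|\F|$&Scope\\\hline\hline
\cite{GRS,NS}&$O(L^2n^2)$&large characteristic\\\hline
\cite{ANP}&$2^{O(Ln)}$&any characteristic\\\hline
WRS codes \cite{WRS}&$O(L^3k^2\log n)$&any characteristic\\\hline
\cite{Chen1,Luo,Chen2,SQF}&$O(k\log n)$&only $L=1$\\\hline\hline
Theorem \ref{thm:main}(a)&$O(L^2kn\log(Ln))$&any characteristic\\\hline
Theorem \ref{thm:main}(b)&$O(L^2k^2\lambda^4\log(Ln))$&any characteristic\\\hline
Theorem \ref{thm:main}(b),(c)&$O(L^6\lambda\min\{n,Lk\}\log(Ln))$&any characteristic\\\hline\hline
Counting&$O(Lk\log(n/k))$&not explicit\\\hline
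\end{tabular}
\medskip
\caption{Field sizes for MDP convolutional codes.}\label{tab}
\end{table}

\begin{remark}\label{rem:comparison}
The bound on $\log|\F|$ from (b) is $O(\lambda^5/L)$ times that of WRS codes. So in every fixed characteristic we improve the best previous bound as $L\to\infty$, uniformly in $n$ and $k$.

If the characteristic is unrestricted, one must also compare with \cite{GRS}. Part (a) is asymptotically better when $n/k$ grows faster than $\log(Ln)$. The third bound is asymptotically better, at every rate, when $n$ grows faster than $L^4\lambda\log(Ln)$. In the remaining range our bound on $\log|\F|$ can exceed that of \cite{GRS}, by a factor of at most $O(\log(Ln))$. For example, for fixed $n$ we get $|\F|=2^{O(\delta^2\log\delta)}$ in characteristic $2$. WRS codes give $2^{O(\delta^3)}$ there, and \cite{GRS} gives a prime field of size $2^{O(\delta^2)}$. Our constants are not optimized, and we claim no gain for small parameters.
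\end{remark}

\section{Conclusions and future work}\label{sec:conclusions}

We have constructed noncatastrophic MDP codes for all parameters and in every characteristic. The extension degree is quadratic in $\delta$ at every fixed rate, quadratic up to logarithmic factors at all rates, and linear in $\delta$ up to a polynomial in $L$.

The natural goal is an explicit construction that matches the counting bound $\log|\F|=O(\delta\log(n/k))$, and we do not reach it. Theorem \ref{thm:main} gives $\log|\F|\le\delta^{1+o(1)}\log n$ when $L=\delta^{o(1)}$. For fixed $n$ and growing $\delta$, however, we know of no polynomial-time construction with $\log|\F|=o(\delta^2)$, in any characteristic. It would also be of interest to lower the exponent of $L$ in part (c), and to find an algebraic decoding algorithm for these codes.

\begin{thebibliography}{99}

\bibitem{WRS}
G.~N. Alfarano, D.~Napp, A.~Neri, and V.~Requena.
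\newblock Weighted Reed-Solomon convolutional codes.
\newblock arXiv preprint, December 2020.

\bibitem{ANP}
P.~Almeida, D.~Napp, and R.~Pinto.
\newblock A new class of superregular matrices and MDP convolutional codes.
\newblock {\em Linear Algebra Appl.}, 439(7):2145--2157, 2013.

\bibitem{Chen1}
Z.~Chen.
\newblock Convolutional codes with a maximum distance profile based on skew polynomials.
\newblock arXiv:2112.04118, 2021.

\bibitem{Chen2}
Z.~Chen.
\newblock A lower bound on the field size of convolutional codes with a maximum distance profile and an improved construction.
\newblock arXiv:2305.08388, 2023.

\bibitem{DLSS}
S.~Dang, J.~Lieb, P.~Soto, and A.~Sprintson.
\newblock Design of MDP convolutional codes and maximally recoverable codes through the lens of matrix completion.
\newblock arXiv:2604.21544, 2026.

\bibitem{Drinfeld}
V.~G. Drinfeld.
\newblock Varieties of modules of $F$-sheaves.
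\newblock {\em Funct. Anal. Appl.}, 21:107--122, 1987.

\bibitem{Forney}
G.~D. Forney, Jr.
\newblock Minimal bases of rational vector spaces, with applications to multivariable linear systems.
\newblock {\em SIAM J. Control}, 13:493--520, 1975.

\bibitem{Gacs}
P.~G\'acs.
\newblock Reliable computation with cellular automata.
\newblock {\em J. Comput. System Sci.}, 32(1):15--78, 1986.

\bibitem{GRS}
H.~Gluesing-Luerssen, J.~Rosenthal, and R.~Smarandache.
\newblock Strongly MDS convolutional codes.
\newblock {\em IEEE Trans. Inform. Theory}, 52(2):584--598, 2006.

\bibitem{GK}
V.~Guruswami and S.~Kopparty.
\newblock Explicit subspace designs.
\newblock {\em Combinatorica}, 36(2):161--185, 2016.

\bibitem{HRS}
R.~Hutchinson, J.~Rosenthal, and R.~Smarandache.
\newblock Convolutional codes with maximum distance profile.
\newblock {\em Systems Control Lett.}, 54(1):53--63, 2005.

\bibitem{HST}
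R.~Hutchinson, R.~Smarandache, and J.~Trumpf.
\newblock On superregular matrices and MDP convolutional codes.
\newblock {\em Linear Algebra Appl.}, 428:2585--2596, 2008.

\bibitem{Lieb}
J.~Lieb.
\newblock Necessary field size and probability for MDP and complete MDP convolutional codes.
\newblock {\em Des. Codes Cryptogr.}, 87(12):3019--3043, 2019.

\bibitem{Luo}
G.~Luo, X.~Cao, M.~F. Ezerman, and S.~Ling.
\newblock A construction of maximum distance profile convolutional codes with small alphabet sizes.
\newblock {\em IEEE Trans. Inform. Theory}, 69, 2023.

\bibitem{NS}
D.~Napp and R.~Smarandache.
\newblock Constructing strongly MDS convolutional codes with maximum distance profile.
\newblock {\em Adv. Math. Commun.}, 10(2):275--290, 2016.

\bibitem{Padro}
C.~Padr\'o.
\newblock Efficient representation of lattice path matroids.
\newblock arXiv:2310.10489, 2023.

\bibitem{SQF}
H.~Shi, R.~Qiu, and W.~Fang.
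\newblock Field sizes of maximum distance profile convolutional codes: constructions and lower bounds.
\newblock arXiv:2612.26570, 2026.

\bibitem{Shoup}
V.~Shoup.
\newblock New algorithms for finding irreducible polynomials over finite fields.
\newblock {\em Math. Comp.}, 54:435--447, 1990.

\bibitem{Wang}
H.~Wang.
\newblock Explicit asymptotically good linear tree codes with efficient decoding.
\newblock arXiv:2612.00857, 2026.

\end{thebibliography}
\end{document}
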